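\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\qb}[2]{\left[\begin{matrix} #1\\ #2\end{matrix}\right]}

\begin{document}
\title[A symmetry behind a finite analogue of Ramanujan's identity]{A symmetry behind the finite analogue of an identity in Ramanujan's Notebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Eyyunni, Maji and Sood used Sears' ${}_4\phi_3$ transformation to obtain a finite three-parameter extension of an identity of Ramanujan. We prove their theorem with a single partial fraction expansion. Its two sides are the values of one rational function at $(x,y)$ and at $(y,x)$, and the expansion turns this function into a visibly symmetric double sum. The proof uses no summation formula, no transformation formula and no induction. We also give short direct proofs of two principal consequences of the theorem, namely an identity involving Fine's function and the finite analogue of Andrews' identity for $\textup{spt}(n)$.
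\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Several entries in Ramanujan's Notebooks convert a basic hypergeometric series into a Lambert series. One of them \cite[p.~263, Entry 3]{berndt} says that, for $|a|<1$ and $|b|<1$,
\begin{equation}\label{entry3}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-q^n)(b)_n}=\sum_{n=1}^{\infty}\frac{a^n-b^n}{1-q^n}.
\end{equation}
Here and below $|q|<1$, empty products equal $1$, and
\begin{equation*}
(A)_n:=\prod_{j=0}^{n-1}(1-Aq^j),\qquad \qb{N}{n}:=\frac{(q)_N}{(q)_n(q)_{N-n}}\quad(0\leq n\leq N).
\end{equation*}
An expression such as $(b/a)_na^n$ stands for the polynomial $\prod_{j=0}^{n-1}(a-bq^j)$, so it is meaningful at $a=0$.

Dixit and Maji \cite[Theorem 2.1]{dixitmaji} inserted a third parameter in \eqref{entry3} by showing that, for $|a|<1$, $|b|<1$ and $|c|\leq 1$,
\begin{equation}\label{dm}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-cq^n)(b)_n}=\sum_{m=0}^{\infty}\frac{(b/c)_mc^m}{(b)_m}\left(\frac{aq^m}{1-aq^m}-\frac{bq^m}{1-bq^m}\right).
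\end{equation}
The main theorem of Dixit, Eyyunni, Maji and Sood \cite[Theorem 1.1]{dems} is the following terminating version of \eqref{dm}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $N\in\mathbb{N}$, and let $a,b,c\in\mathbb{C}$ satisfy $(a)_N(b)_N(cq)_N\neq0$. Then
\begin{align}\label{maineqn}
&\sum_{n=1}^{N}\qb{N}{n}\frac{(b/a)_n(q)_n(a)_{N-n}a^n}{(1-cq^n)(b)_n(a)_N}\nonumber\\
&\quad=\sum_{n=1}^{N}\qb{N}{n}\frac{(b/c)_{n-1}(q)_n(cq)_{N-n}c^{n-1}}{(b)_{n-1}(cq)_N}\left(\frac{aq^{n-1}}{1-aq^{n-1}}-\frac{bq^{n-1}}{1-bq^{n-1}}\right).
\end{align}
\end{theorem}

\begin{remark}
The hypothesis says only that no denominator in \eqref{maineqn} vanishes. It includes $a\neq1$ and $b\neq1$, which are tacit in the statement in \cite{dems} and explicit in its restatement in \cite{dixitpatel}.
\end{remark}

The proof in \cite{dems} specializes Sears' transformation of a terminating balanced ${}_4\phi_3$ series \cite[Equation (3.2.1)]{gasperrahman}. Dixit and Patel \cite[Theorem 2.1]{dixitpatel} later added a fourth parameter, again by specializing Sears' transformation. In both proofs the difficulty lies in the quoted transformation. It is classically derived from other transformation or summation formulas. It also has an elementary proof, due to Gao and Guo \cite[Section 5]{gaoguo}, which combines a contiguous relation, a telescoping certificate and an induction.

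None of this is needed for Theorem \ref{main}. Up to the factor $a-b$, the two sides of \eqref{maineqn} are $G(a/q,c)$ and $G(c,a/q)$ for one rational function $G(x,y)$. The sum defining $G$ is already a partial fraction expansion in $y$. We expand each of its terms in $x$ as well, and find that the coefficient of $1/((1-xq^m)(1-yq^n))$ is a product symmetric in $m$ and $n$. This is the whole proof, and at no stage does a sum have to be evaluated.

The techniques involved are well established in this subject. Fu and Lascoux \cite{fulascoux} and Guo and Zhang \cite{guozhang} applied Lagrange interpolation to finite $q$-identities related to divisor functions, and Zeng \cite{zeng} applied partial fractions. The closest work in method is that of Guo and Zeng \cite{guozeng}. They use the expansion \eqref{pf} below in their Section 4, and in their Section 2 they prove a bibasic transformation by converting one side, through the $q$-binomial theorem, into a symmetric series. Our contribution is the symmetric expansion \eqref{double} as a proof of Theorem \ref{main}; we have not met it in the literature.

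In \cite{dems}, a special case of Theorem \ref{main} is differentiated to obtain the next result \cite[Theorem 1.4]{dems}. It involves Fine's function $F(\alpha,\beta;t):=\sum_{j\geq0}(\alpha q)_jt^j/(\beta q)_j$.

\begin{theorem}\label{fine}
Let $N\in\mathbb{N}$, $|cq|<1$ and $c\neq1$. Then
\begin{align}\label{fineeqn}
&\frac{1}{(q)_N}\sum_{n=1}^{N}\qb{N}{n}\frac{(-1)^{n-1}nq^{n(n+1)/2}}{1-cq^n}
+\sum_{k=1}^{N}\qb{N}{k}\frac{q^{k(k+1)}}{(q)_k(1-q^k)}F(q^N,q^k;cq^k)\nonumber\\
&\quad=\frac{c}{(1-c)^2(q)_N}\left(\frac{(q)_N}{(cq)_N}-1\right)+\frac{1}{(c)_{N+1}}\sum_{k=1}^{N}\frac{(cq)_k}{(q)_k}\frac{q^k}{1-q^k}.
\end{align}
\end{theorem}

That derivation also calls on identities of van Hamme, of Fine, and of Guo and Zhang, and on the $q$-Chu--Vandermonde sum. We show that partial fractions in $c$ and the finite $q$-binomial theorem suffice.

\section{The identity for the restricted smallest parts function}\label{partitions}

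Andrews \cite{andrews08} expressed $\textup{spt}(n)$, the total number of smallest parts in the partitions of $n$, in terms of the second rank moment. The chief application of Theorems \ref{main} and \ref{fine} in \cite{dems} is an analogue of his identity for partitions with no part exceeding $N$. Let $p(n,N)$ count such partitions of $n$, and let $\textup{spt}(n,N)$ be the total number of occurrences of their smallest parts.

Two kinds of vector partitions are introduced in \cite{dems}. Both are counted with the sign $(-1)^{\#(\pi_1)}$, where $\#(\pi)$ is the number of parts of $\pi$.
\begin{itemize}
\item $N_{S_1}(m,n)$ is the signed number of pairs $(\pi_1,\pi_2)$ of total size $n$ with the following properties. The partition $\pi_2$ has rank (largest part minus number of parts) $m$ and a Durfee square of some side $j$ with $1\leq j\leq N$, and $\pi_1$ has distinct parts lying in $[N-j+1,N]$.
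\item $M_{S_2}(m,n)$ is the signed number of triples $(\pi_1,\pi_2,\pi_3)$ of total size $n$ in which no part exceeds $N$, the parts of $\pi_1$ are distinct, and $\#(\pi_2)-\#(\pi_3)=m$.
\end{itemize}
The finite second rank and crank moments are
\begin{equation*}
N_{2,N}(n):=\sum_{m\in\mathbb{Z}}m^2N_{S_1}(m,n),\qquad M_{2,N}(n):=\sum_{m\in\mathbb{Z}}m^2M_{S_2}(m,n).
\end{equation*}
The analogue of Andrews' identity \cite[Theorem 2.4]{dems} reads as follows.

\begin{theorem}\label{spt}
Let $\sigma(k,N)$ be the sum of the divisors $d$ of $k$ with $d\geq k/N$. For $n,N\in\mathbb{N}$,
\begin{equation}\label{spteqn}
\textup{spt}(n,N)=\frac12\left(M_{2,N}(n)-N_{2,N}(n)\right)=\sum_{j=0}^{n-1}p(j,N)\sigma(n-j,N)-\frac12N_{2,N}(n).
\end{equation}
\end{theorem}

There are two proofs in \cite{dems}. One lets $c\to1$ in Theorem \ref{fine}. The other combines Watson's ${}_8\phi_7$ transformation with an expansion of Andrews \cite[Theorem 2.1]{andpar}. We obtain the result from one telescoping sum.

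Section \ref{prelim} records two standard facts. Theorems \ref{main} and \ref{fine} are proved in Section \ref{proofs}, and Theorem \ref{spt} in Section \ref{sptproof}. The three proofs are independent of one another. Section \ref{cr} comments on the scope of the method.

\section{Preliminaries}\label{prelim}

We may take $q\neq0$, since the case $q=0$ of Theorems \ref{main} and \ref{fine} follows by continuity. For $r\geq0$, put
\begin{equation*}
e_r:=\prod_{j=1}^{r}\frac{1}{1-q^{-j}}=\frac{(-1)^rq^{r(r+1)/2}}{(q)_r}.
\end{equation*}
If $1\leq k\leq N$ and $P$ is a polynomial of degree at most $N-k$, then
\begin{equation}\label{pf}
\frac{P(x)}{(1-xq^k)(1-xq^{k+1})\cdots(1-xq^N)}=\sum_{m=k}^{N}\frac{e_{m-k}}{(q)_{N-m}}\,\frac{P(q^{-m})}{1-xq^m}.
\end{equation}
This is the ordinary partial fraction expansion of a proper rational function with simple poles. To find the $m$th coefficient, delete the factor $1-xq^m$ on the left and set $x=q^{-m}$. The factors before it then multiply to $1/e_{m-k}$, and those after it to $(q)_{N-m}$.

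For Theorem \ref{fine} only, we need the finite $q$-binomial theorem \cite[Equation (3.3.6)]{andrewsbook}. In the present notation it is
\begin{equation}\label{qbin}
\frac{(zq)_L}{(q)_L}=\sum_{r=0}^{L}\frac{e_rz^r}{(q)_{L-r}}\qquad(L\geq0).
\end{equation}

\section{Proofs of Theorem \ref{main}, its corollary and Theorem \ref{fine}}\label{proofs}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $P_n(x):=\prod_{j=1}^{n-1}(xq-bq^j)$ and
\begin{equation}\label{G}
G(x,y):=\sum_{n=1}^{N}\frac{(q)_N}{(q)_{N-n}(b)_n}\cdot\frac{P_n(x)}{(xq^{N-n+1})_n}\cdot\frac{1}{1-yq^n}.
\end{equation}
Since $(b/a)_na^n=(a-b)P_n(a/q)$ and $(a)_N/(a)_{N-n}=(aq^{N-n})_n$, the left side of \eqref{maineqn} is $(a-b)G(a/q,c)$. Since $(b/c)_{n-1}(cq)^{n-1}=P_n(c)$ and
\begin{equation*}
\frac{aq^{n-1}}{1-aq^{n-1}}-\frac{bq^{n-1}}{1-bq^{n-1}}=\frac{(a-b)q^{n-1}}{(1-aq^{n-1})(1-bq^{n-1})},
\end{equation*}
the right side is likewise $(a-b)G(c,a/q)$. So we must show that $G(x,y)=G(y,x)$ whenever $(xq)_N(yq)_N\neq0$.

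The polynomial $P_n$ has degree $n-1$, and for $1\leq m\leq N$,
\begin{equation*}
P_n(q^{-m})=q^{-(m-1)(n-1)}(bq^m)_{n-1}=q^{-(m-1)(n-1)}\frac{(b)_{m+n-1}}{(b)_m}.
\end{equation*}
Expanding the middle factor in \eqref{G} by \eqref{pf}, with $k=N-n+1$, therefore gives
\begin{equation}\label{double}
G(x,y)=\sum_{\substack{1\leq m,n\leq N\\ m+n>N}}
\frac{(q)_N\,q^{-(m-1)(n-1)}\,(b)_{m+n-1}\,e_{m+n-N-1}}{(q)_{N-m}(q)_{N-n}\,(b)_m(b)_n\,(1-xq^m)(1-yq^n)}.
\end{equation}
Interchanging $m$ and $n$ shows that $G(x,y)=G(y,x)$.
\end{proof}

\begin{example}
For $N=2$, formula \eqref{double} says that
\begin{align*}
\frac{1-b}{1-q^2}\,G(x,y)&=\frac{1}{(1-xq^2)(1-yq)}+\frac{1}{(1-xq)(1-yq^2)}\\
&\quad-\frac{1-bq^2}{(1-bq)(1-xq^2)(1-yq^2)}.
\end{align*}
\end{example}

The special case used most often in \cite{dems} is Theorem 1.2 of that paper.

\begin{corollary}
If $N\in\mathbb{N}$ and $(zq)_N(cq)_N\neq0$, then
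\begin{equation*}
\sum_{n=1}^{N}\qb{N}{n}\frac{(-1)^{n-1}z^nq^{n(n+1)/2}(q)_n}{(1-cq^n)(zq)_n}
=z\sum_{n=1}^{N}\qb{N}{n}\frac{(zq/c)_{n-1}(q)_n(cq)_{N-n}c^{n-1}q^n}{(zq)_n(cq)_N}.
\end{equation*}
\end{corollary}

\begin{proof}
Take $a=0$ and $b=zq$ in \eqref{maineqn}, and change the sign of both sides.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{fine}}]
Write the claim \eqref{fineeqn} as $T_1+T_2=T$, where $T_1$ and $T_2$ are the two terms on the left. We expand $T$ and $T_2$ in partial fractions in $c$.

Summing the differences
\begin{equation*}
\frac{(cq)_k}{(q)_k}-\frac{(cq)_{k-1}}{(q)_{k-1}}=(1-c)\frac{(cq)_{k-1}q^k}{(q)_k}
\end{equation*}
over $1\leq k\leq N$ shows that the first term of $T$ is $-\frac{c}{(c)_{N+1}}\sum_{k=1}^N(cq)_{k-1}q^k/(q)_k$. Hence
\begin{align}\label{T}
T&=\frac{1}{(c)_{N+1}}\sum_{k=1}^{N}\frac{(cq)_{k-1}q^k}{(q)_k}\left(\frac{1-cq^k}{1-q^k}-c\right)
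=\sum_{k=1}^{N}\frac{q^k}{(q)_k(1-q^k)(cq^k)_{N-k+1}}\nonumber\\
&=\sum_{1\leq k\leq m\leq N}\frac{q^k}{(q)_k(1-q^k)}\cdot\frac{e_{m-k}}{(q)_{N-m}(1-cq^m)},
\end{align}
where the last step is \eqref{pf} with $P=1$.

Next, for $j\geq0$, formula \eqref{qbin} with $L=N-k$ and $z=q^{k+j}$ gives
\begin{equation*}
\qb{N}{k}\frac{(q^{N+1})_j}{(q^{k+1})_j}=\frac{(q^{k+j+1})_{N-k}}{(q)_{N-k}}=\sum_{m=k}^{N}\frac{e_{m-k}\,q^{(k+j)(m-k)}}{(q)_{N-m}}.
\end{equation*}
Multiply by $(cq^k)^j$ and sum over $j$. The left side becomes $\qb{N}{k}F(q^N,q^k;cq^k)$. On the right we get geometric series with ratios $cq^m$, which converge because $|cq|<1$. Thus
\begin{equation}\label{T2}
T_2=\sum_{1\leq k\leq m\leq N}\frac{q^{k(m+1)}}{(q)_k(1-q^k)}\cdot\frac{e_{m-k}}{(q)_{N-m}(1-cq^m)}.
\end{equation}
As $(q^k-q^{k(m+1)})/(1-q^k)=\sum_{i=1}^{m}q^{ik}$, subtracting \eqref{T2} from \eqref{T} yields
\begin{equation*}
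T-T_2=\sum_{m=1}^{N}\frac{1}{(q)_{N-m}(1-cq^m)}\sum_{i=1}^{m}\sum_{k=1}^{m}\frac{e_{m-k}q^{ik}}{(q)_k}.
\end{equation*}
For $1\leq i\leq m$, formula \eqref{qbin} with $L=m$ and $z=q^{-i}$ shows that
\begin{equation*}
\sum_{k=0}^{m}\frac{e_{m-k}q^{ik}}{(q)_k}=q^{im}\frac{(q^{1-i})_m}{(q)_m}=0.
\end{equation*}
Each innermost sum in $T-T_2$ therefore equals $-e_m$, and so
\begin{equation*}
T-T_2=\sum_{m=1}^{N}\frac{-me_m}{(q)_{N-m}(1-cq^m)}=T_1.\qedhere
\end{equation*}
\end{proof}

\section{The finite analogue of Andrews' identity by telescoping}\label{sptproof}

In this section all series are formal power series in $q$ whose coefficients are Laurent polynomials in $z$. For $j,N\geq0$, put
\begin{equation*}
D_j:=(1-zq^j)(1-z^{-1}q^j)=1-(z+z^{-1})q^j+q^{2j},
\end{equation*}
\begin{equation*}
R_N:=\sum_{j=0}^{N}\frac{(q^{N-j+1})_j\,q^{j^2}}{D_1\cdots D_j},\qquad C_N:=\frac{(q)_N}{D_1\cdots D_N}.
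\end{equation*}
For $N\geq1$, the definitions in Section \ref{partitions} translate into
\begin{equation}\label{gf}
R_N=1+\sum_{m,n}N_{S_1}(m,n)z^mq^n,\qquad C_N=\sum_{m,n}M_{S_2}(m,n)z^mq^n.
\end{equation}
Indeed, in $R_N$ the factor $(q^{N-j+1})_j$ accounts for $\pi_1$. The factors $q^{j^2}$, $1/(zq)_j$ and $1/(z^{-1}q)_j$ account for the Durfee square of $\pi_2$, the columns to its right and the rows below it. In $C_N$ the factors $(q)_N$, $1/(zq)_N$ and $1/(z^{-1}q)_N$ account for $\pi_1$, $\pi_2$ and $\pi_3$.

\begin{proof}[Proof of Theorem \textup{\ref{spt}}]
Let $r_j$ be the $j$th term of $R_N$, with $r_{N+1}:=0$, and put $t_j:=q^{N-j}D_jr_j$. From the form of $r_j$,
\begin{equation*}
(1-q^N)R_{N-1}=\sum_{j=0}^{N}(1-q^{N-j})r_j,\qquad t_{j+1}=q^{N+j}(1-q^{N-j})r_j\quad(0\leq j\leq N).
\end{equation*}
Since $D_N-(1-q^{N-j})=q^{N-j}D_j-q^{N+j}(1-q^{N-j})$, it follows that
\begin{equation*}
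D_NR_N-(1-q^N)R_{N-1}=\sum_{j=0}^{N}(t_j-t_{j+1})=q^ND_0.
\end{equation*}
Also $D_NC_N-(1-q^N)C_{N-1}=0$ and $R_0=C_0=1$. Subtracting the two recurrences and iterating, we get
\begin{equation}\label{difference}
R_N-C_N=D_0\sum_{k=1}^{N}\frac{q^k(q^{k+1})_{N-k}}{D_k\cdots D_N}.
\end{equation}

Apply $\left(z\frac{d}{dz}\right)^2$ and set $z=1$. This operation sends $z^m$ to $m^2$. As $D_0=2-z-z^{-1}$ has a double zero at $z=1$, it sends $D_0f(z)$ to $-2f(1)$. By \eqref{gf}, therefore,
\begin{equation*}
\frac12\sum_{n=1}^{\infty}\left(M_{2,N}(n)-N_{2,N}(n)\right)q^n=\sum_{k=1}^{N}\frac{q^k}{(1-q^k)^2(q^{k+1})_{N-k}}.
\end{equation*}
The $k$th term on the right generates the partitions with smallest part $k$ and no part above $N$, each weighted by the multiplicity of $k$. This proves the first equality in \eqref{spteqn}.

Finally, $D_j=(1-q^j)^2+q^jD_0$, so
\begin{equation*}
C_N=\frac{1}{(q)_N}\left(1-D_0\sum_{j=1}^{N}\frac{q^j}{(1-q^j)^2}\right)+\text{a multiple of }D_0^2.
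\end{equation*}
The same operation now gives
\begin{equation*}
\frac12\sum_{n=1}^{\infty}M_{2,N}(n)q^n=\frac{1}{(q)_N}\sum_{j=1}^{N}\sum_{d=1}^{\infty}dq^{jd}=\frac{1}{(q)_N}\sum_{k=1}^{\infty}\sigma(k,N)q^k.
\end{equation*}
Since $1/(q)_N=\sum_{j\geq0}p(j,N)q^j$, the second equality in \eqref{spteqn} follows.
\end{proof}

\begin{remark}
Identity \eqref{difference} is not claimed as new. Its limit as $N\to\infty$ is the spt-crank identity of Andrews, Garvan and Liang \cite{agl}, and the finite form can be read off from the two formulas used in the second proof of Theorem \ref{spt} in \cite{dems}. Extracting the smallest parts function from a second derivative at $z=1$ is Andrews' idea \cite{andrews08}. The simplification here is that a first-order recurrence, in the style of Zeilberger's creative telescoping, replaces both of those formulas.
\end{remark}

\section{Concluding Remarks}\label{cr}

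The proof of Theorem \ref{main} is purely algebraic. It works in any field in which $q$, $(q)_N$, $(a)_N$, $(b)_N$ and $(cq)_N$ are nonzero. If the $q$-binomial coefficients are read as polynomials, continuity then gives \eqref{maineqn} for every complex $q$ with $(a)_N(b)_N(cq)_N\neq0$.

The argument depends on $c$ entering each term on the left of \eqref{maineqn} only through the simple fraction $1/(1-cq^n)$. This is why each coefficient in \eqref{double} is a single product, and why the theorem is easier than the general transformation of Sears. In the four-parameter identity of Dixit and Patel \cite{dixitpatel}, the $n$th term has $n$ poles in $c$, so our proof does not apply as it stands. It would be interesting to find an equally direct expansion for that identity.

\begin{thebibliography}{99}

\bibitem{andrewsbook}
G.~E.~Andrews, \emph{The Theory of Partitions}, Cambridge University Press, Cambridge, 1998.

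\bibitem{andpar}
G.~E.~Andrews, \emph{Ramanujan and partial fractions}, in: Contributions to the History of Indian Mathematics, Hindustan Book Agency, New Delhi, 2005, 251--260.

\bibitem{andrews08}
G.~E.~Andrews, \emph{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{agl}
G.~E.~Andrews, F.~G.~Garvan and J.~Liang, \emph{Combinatorial interpretations of congruences for the spt-function}, Ramanujan J. \textbf{29} (2012), 321--338.

\bibitem{berndt}
B.~C.~Berndt, \emph{Ramanujan's Notebooks, Part IV}, Springer, New York, 1994.

\bibitem{dems}
A.~Dixit, P.~Eyyunni, B.~Maji and G.~Sood, \emph{Untrodden pathways in the theory of the restricted partition function $p(n,N)$}, arXiv:1812.01424.

\bibitem{dixitmaji}
A.~Dixit and B.~Maji, \emph{Partition implications of a new three parameter $q$-series identity}, arXiv:1806.04424.

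\bibitem{dixitpatel}
A.~Dixit and K.~Patel, \emph{A finite analogue of a $q$-series identity of Bhoria, Eyyunni and Maji and its applications}, arXiv:2207.00044.

\bibitem{fulascoux}
A.~M.~Fu and A.~Lascoux, \emph{$q$-Identities from Lagrange and Newton interpolation}, Adv. in Appl. Math. \textbf{31} (2003), 527--531.

\bibitem{gaoguo}
F.~Gao and V.~J.~W.~Guo, \emph{Contiguous relations and summation and transformation formulas for basic hypergeometric series}, arXiv:1304.5830.

\bibitem{gasperrahman}
G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, Cambridge, 2004.

\bibitem{guozeng}
V.~J.~W.~Guo and J.~Zeng, \emph{Basic and bibasic identities related to divisor functions}, arXiv:1312.6537.

\bibitem{guozhang}
V.~J.~W.~Guo and C.~Zhang, \emph{Some further $q$-series identities related to divisor functions}, arXiv:1104.0823.

\bibitem{zeng}
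J.~Zeng, \emph{On some $q$-identities related to divisor functions}, arXiv:math/0406328.

\end{thebibliography}

\end{document}
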